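\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Wang--Yang--Zhao theorem]{A short proof of the Wang--Yang--Zhao theorem on the zero-balanced hypergeometric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, by means of the monotonicity of a single sequence, we give a short proof of the absolute monotonicity theorem with which Wang, Yang and Zhao answered a 1997 question of Anderson, Vamanamurthy and Vuorinen on Ramanujan's asymptotic formula. The proof covers all the parameters of that theorem, quotes only classical formulas, and needs no division into cases. A supplementary argument determines the exact range of the constant in the logarithmic term.
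\end{abstract}

\maketitle

\section{Introduction}

Write $(a)_0=1$ and $(a)_n=a(a+1)\cdots(a+n-1)$ for $n\geq1$. For real $a,b$ and $c>0$, let
\begin{equation*}
F(a,b;c;x)=\sum_{n=0}^{\infty}\frac{(a)_n(b)_n}{(c)_n}\frac{x^n}{n!},\qquad |x|<1,
\end{equation*}
be the Gaussian hypergeometric function. We are concerned with the zero-balanced case, and assume throughout that
\begin{equation*}
a,b>0,\qquad c=a+b\leq1.
\end{equation*}
With $\psi=\Gamma'/\Gamma$ and Euler's constant $\gamma$, denote the beta function and the Ramanujan $R$-function by
\begin{equation*}
B=\frac{\Gamma(a)\Gamma(b)}{\Gamma(c)},\qquad R=-\psi(a)-\psi(b)-2\gamma .
\end{equation*}
We need Ramanujan's asymptotic formula (cf. \cite[Eq. (15.3.10)]{AS}) only in the form
\begin{equation}
\lim_{x\to1^-}\bigl[BF(a,b;c;x)+\ln(1-x)\bigr]=R. \label{Ram}
\end{equation}
For $p>0$, define the function $Q_p$ and its Maclaurin coefficients $\alpha_n$ by
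\begin{equation}
Q_p(x)=\frac{1}{1-x}\left[\frac{BF(a,b;c;x)}{p-\ln(1-x)}-1\right]=\sum_{n=0}^{\infty}\alpha_nx^n. \label{Qp}
\end{equation}
Thus $Q_R$ measures the relative error in Ramanujan's formula. Anderson, Vamanamurthy and Vuorinen \cite[Appendix G]{AVV97} raised the following question about it.

\medskip
\noindent\textbf{Problem AVV.} \emph{If $a+b<1$, are all the Maclaurin coefficients of $Q_R$ non-negative?}
\medskip

The first results dealt with $a=b=1/2$, the case of the complete elliptic integral of the first kind, where $Q_R$ had been conjectured in 1992 to be increasing \cite{AVV92}. The sharp bounds predicted by that conjecture were obtained by Qiu and Vamanamurthy \cite{QV} and by Alzer \cite{Alzer}, and were carried over to $a+b=1$ by Wang, Chu and Qiu \cite{WCQ}. The monotonicity itself was established by Yang and Chu \cite{YC} for $a+b=1$, and by Wang, Chu and Zhang \cite{WCZ} for $a+b\leq1$. For the signs of the coefficients of related quotients in the elliptic case, see \cite{TY,DKZ}.

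In 2025, Wang, Yang and Zhao \cite{WYZ} settled Problem AVV. They showed that for $2\leq p\leq R$ the function $Q_p$ is absolutely monotonic on $(0,1)$, that is, non-negative there together with all its derivatives. Their proof, the only one known to us, is an induction on $n$, and most of its length goes into the initial inequality $\alpha_1>0$. For $p=2$ this is derived from a lower bound for the beta function \cite{ZW}. For $p=R$ it is derived from three monotonicity theorems along the lines $a+b=c$, three more on the diagonal $a=b$ taken from \cite{YWZ}, and numerical values of gamma and psi functions on three subintervals.

We keep their induction and replace the rest. The point is that $\alpha_1>0$ and the inductive step are both lower bounds for tails of the same positive series, and that one monotonicity property of its terms yields both. Put
\begin{equation}
t_n=\frac{\Gamma(n+a)\Gamma(n+b)}{\Gamma(n)\Gamma(n+c)},\qquad e_n=1-t_n\qquad(n\geq1). \label{en}
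\end{equation}
For $n\geq1$ the coefficient of $x^n$ in $BF(a,b;c;x)$ is $t_n/n$, so
\begin{equation}
BF(a,b;c;x)+\ln(1-x)=B-\sum_{n=1}^{\infty}\frac{e_n}{n}x^n. \label{series}
\end{equation}
The argument has two steps.

\medskip
\textbf{Step 1}: The recurrence relation of \cite{WYZ}, which we derive again for completeness. By \eqref{Qp} and \eqref{series}, the coefficient of $x^n$ in $[p-\ln(1-x)]Q_p(x)$ is
\begin{equation}
p\alpha_n+\sum_{j=0}^{n-1}\frac{\alpha_j}{n-j}=u_n,\qquad\text{where}\quad u_n=B-p-\sum_{k=1}^{n}\frac{e_k}{k}. \label{un}
\end{equation}
In particular,
\begin{equation}
p\alpha_0=u_0,\qquad p^2\alpha_1=pu_1-u_0=(p-1)u_1-e_1. \label{init}
\end{equation}
The definition of $u_n$ gives $(n+1)u_{n+1}-nu_n=u_n-e_{n+1}$. Substitute the first identity of \eqref{un} into the left side, and use
\begin{equation*}
\frac{n}{n-j}-\frac{n+1}{n+1-j}=\frac{j}{(n-j)(n+1-j)}.
\end{equation*}
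The result is, for $n\geq1$,
\begin{equation}
p(n+1)\alpha_{n+1}=(u_n-e_{n+1})+(np-n-1)\alpha_n+\sum_{j=1}^{n-1}\frac{j\alpha_j}{(n-j)(n+1-j)}. \label{rec}
\end{equation}

\textbf{Step 2}: The signs of the terms in \eqref{init} and \eqref{rec}. There are two things to check.

\textbf{Substep 2.1}: $u_0>0$ and $u_n>e_{n+1}$ for $n\geq1$, when $p\leq R$.

\textbf{Substep 2.2}: $(p-1)u_1>e_1$, when $2\leq p\leq R$.

\medskip
These steps lead to the theorem of Wang, Yang and Zhao \cite[Theorem 1]{WYZ}.

\begin{theorem}\label{MT}
Suppose that $a,b>0$, $a+b\leq1$ and $2\leq p\leq R$. Then the series in \eqref{Qp} converges to $Q_p(x)$ for $|x|<1$, and $\alpha_n>0$ for every $n\geq0$. Hence $Q_p$ is absolutely monotonic on $(0,1)$.
\end{theorem}

\begin{remark}
Lemma \ref{L-R} below gives $R>2$, so the value $p=R$ of Problem AVV is always covered.
\end{remark}

\section{Proof of Theorem \ref{MT}}

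We use two facts, whose short proofs make up Section 3:
\begin{itemize}
\item $0<e_n<1$, and $(n-1+c)e_n$ is strictly increasing for $n\geq1$ (Lemma \ref{L-e});
\item $R-1>5/(3c)$ (Lemma \ref{L-R}).
\end{itemize}
Let $x\to1^-$ in \eqref{series}. Since $e_n>0$, monotone convergence and \eqref{Ram} give $\sum_{k\geq1}e_k/k=B-R$. Therefore
\begin{equation}
u_n=R-p+s_n,\qquad\text{where}\quad s_n=\sum_{k=n+1}^{\infty}\frac{e_k}{k}>0\qquad(n\geq0). \label{tail}
\end{equation}

\subsection{Substep 2.1: $u_n>e_{n+1}$}

\begin{proposition}[Substep 2.1]\label{P1}
For $n\geq1$ we have $s_n>e_{n+1}$. Consequently, if $p\leq R$, then $u_0>0$ and $u_n>e_{n+1}$ for $n\geq1$.
\end{proposition}

\begin{proof}
For $k\geq n+1$, Lemma \ref{L-e} gives
\begin{equation*}
e_k\geq\frac{n+c}{k-1+c}\,e_{n+1}\geq\frac{n}{k-1}\,e_{n+1},
\end{equation*}
with strict inequality if $k>n+1$. Hence
\begin{equation*}
s_n>ne_{n+1}\sum_{k=n+1}^{\infty}\frac{1}{k(k-1)}=e_{n+1}.
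\end{equation*}
The remaining assertions follow from \eqref{tail}.
\end{proof}

\subsection{Substep 2.2: $(p-1)u_1>e_1$}

\begin{proposition}[Substep 2.2]\label{P2}
If $2\leq p\leq R$, then $(p-1)u_1>e_1$.
\end{proposition}

\begin{proof}
Lemma \ref{L-e} and $c\leq1$ give $e_k\geq ce_1/(k-1+c)\geq ce_1/k$. So, by Lemma \ref{L-R},
\begin{equation*}
s_1\geq ce_1\left(\frac{\pi^2}{6}-1\right)>\frac{3c}{5}\,e_1>\frac{e_1}{R-1}=:\sigma .
\end{equation*}
Since $\sigma<1\leq p-1$ and $R-p\geq0$, it follows from \eqref{tail} that
\begin{equation*}
(p-1)u_1>(p-1)(R-p)+(p-1)\sigma\geq(R-p)\sigma+(p-1)\sigma=e_1.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{MT}}

\begin{proof}
By \eqref{init} and the two propositions, $\alpha_0>0$ and $\alpha_1>0$. Let $n\geq1$ and suppose that $\alpha_1,\dots,\alpha_n>0$. On the right side of \eqref{rec}, the first term is positive by Proposition \ref{P1}, and the others are non-negative because $np\geq2n\geq n+1$. Thus $\alpha_{n+1}>0$, and all the coefficients are positive by induction.

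For complex $|z|<1$ the real part of $p-\ln(1-z)$ exceeds $p-\ln2>0$. So $Q_p$ is analytic in the unit disk, where it equals its Maclaurin series, and termwise differentiation gives the absolute monotonicity.
\end{proof}

\section{Two properties of the sequence $e_n$ and Ramanujan $R$-function}

We now prove the two facts used above. Recall Gauss's summation formula \cite[Eq. (15.1.20)]{AS}: for real $\lambda,\mu$ and $\nu>\max\{0,\lambda+\mu\}$,
\begin{equation}
\sum_{j=0}^{\infty}\frac{(\lambda)_j(\mu)_j}{(\nu)_j\,j!}=\frac{\Gamma(\nu)\Gamma(\nu-\lambda-\mu)}{\Gamma(\nu-\lambda)\Gamma(\nu-\mu)}. \label{Gauss}
\end{equation}
Recall also that $\psi$ is increasing and concave on $(0,\infty)$, that $\psi(1+x)=\psi(x)+1/x$, and that $\psi(3/2)=2-\gamma-2\ln2$ \cite[Sections 6.3 and 6.4]{AS}.

\begin{lemma}\label{L-e}
For $n\geq1$ we have $0<e_n<1$ and $(n-1+c)e_n<(n+c)e_{n+1}$.
\end{lemma}

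\begin{proof}
As $0<a,b<1$, both $(-a)_j$ and $(-b)_j$ are negative for $j\geq1$. Hence, by \eqref{Gauss},
\begin{equation}
\frac{1}{t_n}=\sum_{j=0}^{\infty}\frac{(-a)_j(-b)_j}{(n)_j\,j!}>1+\frac{ab}{n}. \label{Watson}
\end{equation}
Since $t_n>0$, this gives $1>e_n>ab\,t_n/n>0$. Next, \eqref{en} shows that
\begin{equation*}
\frac{t_{n+1}}{t_n}=\frac{(n+a)(n+b)}{n(n+c)}=1+\frac{ab}{n(n+c)}.
\end{equation*}
Therefore
\begin{equation}
(n+c)(e_n-e_{n+1})=\frac{ab\,t_n}{n}<e_n, \label{diff}
\end{equation}
which rearranges to the second assertion.
\end{proof}

\begin{lemma}\label{L-R}
We have $R-1>5/(3c)$. In particular, $R>8/3$.
\end{lemma}

\begin{proof}
By $1/a+1/b\geq4/c$ and $\psi(1+a)+\psi(1+b)\leq2\psi(1+c/2)\leq2\psi(3/2)$,
\begin{equation*}
R=\frac1a+\frac1b-\psi(1+a)-\psi(1+b)-2\gamma\geq\frac4c-4+4\ln2 .
\end{equation*}
As $\ln2>2/3$ and $c\leq1$, we obtain $R-1>4/c-7/3\geq5/(3c)$.
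\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{MT} is now complete. Beyond standard properties of $\Gamma$ and $\psi$, it has used only Ramanujan's limit \eqref{Ram}, Gauss's sum \eqref{Gauss}, and the bounds $\ln2>2/3$ and $\sum_{k\geq2}k^{-2}=\pi^2/6-1>3/5$. We close with two remarks, on the origin of the ingredients and on the range of $p$.

\begin{remark}
The recurrence \eqref{rec} and the induction based on it come from \cite{WYZ}. The elimination behind \eqref{rec} is the one familiar from Kaluza's theorem on reciprocal power series \cite{Kaluza}. The monotonicity of the function \eqref{series} goes back to \cite{ABRVV}. The idea of bounding a gamma quotient by truncating Gauss's sum appears in Watson's note \cite{Watson}, for $a=b=1/2$, and the case $a=b$ of \eqref{Watson} is Gurland's inequality \cite{Gurland}. Lemma \ref{L-R} adapts the Jensen argument that gives $R\geq4\ln2$ in \cite{WYZ}, by first splitting off $1/a+1/b$.

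The conclusion of Proposition \ref{P1} is also obtained in \cite{WYZ}, by way of the inequality $1/t_n>1+ab/(n+c)$. In our notation that inequality says $(n-1)e_n<ne_{n+1}$, which does not compare $e_1$ with the later terms. The shift by $c$ in Lemma \ref{L-e} supplies this comparison. Together with the tail formula \eqref{tail}, it allows Proposition \ref{P2} to replace Lemmas 1 and 2 and the whole of Section 3 of \cite{WYZ}, as well as the results taken there from \cite{ZW,YWZ}.
\end{remark}

\begin{remark}
The same setting yields the exact range of $p$. By \eqref{init} and $t_1=Bab/c$,
\begin{equation*}
p^2\alpha_1=-p^2+B\left(1+\frac{ab}{c}\right)p-B .
\end{equation*}
This concave quadratic equals $-e_1<0$ at $p=1$ and is positive on $[2,R]$, so its smaller zero $p_1$ lies in $(1,2)$. We claim that, \emph{for $p>0$, the function $Q_p$ is absolutely monotonic on $(0,1)$ if and only if $p_1\leq p\leq R$.}

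If $p<p_1$, then $Q_p'(0)=\alpha_1<0$. If $p>R$, then $Q_p(x)<0$ near $x=1$ by \eqref{Ram}. In view of Theorem \ref{MT}, it remains to treat $p_1\leq p<2$. Here $p>\ln2$, so $Q_p$ is again analytic in the unit disk, and it is enough to show that every $\alpha_n\geq0$.

By \eqref{diff} we have $0<e_k-e_{k+1}<ab/k^2$, and the decreasing sequence $e_k$ tends to $0$ because $\sum e_k/k$ converges. Hence $e_k<ab/(k-1)$ for $k\geq2$, and so $s_1<ab\leq1/4<R-p$. Put $d_n=u_n-e_{n+1}$. Then \eqref{tail} and Proposition \ref{P1} give
\begin{equation}
0<\frac{u_1}{2}<R-p<d_n<u_1\qquad(n\geq1). \label{dn}
\end{equation}
Write \eqref{rec} as
\begin{equation}
p(n+1)\alpha_{n+1}=T_n+\bigl[n(p-1)-1\bigr]\alpha_n, \label{recT}
\end{equation}
where
\begin{equation*}
T_n=d_n+\sum_{j=1}^{n-1}\frac{j\alpha_j}{(n-j)(n+1-j)}.
\end{equation*}
We know that $\alpha_0,\alpha_1\geq0$. Let $n\geq1$ and suppose that $\alpha_0,\dots,\alpha_n\geq0$. If $n(p-1)\geq1$, then $\alpha_{n+1}\geq0$ at once. So let $n(p-1)<1$. As $p>1$, it suffices by \eqref{recT} to prove that $\alpha_n\leq T_n$.

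For $n=1$, \eqref{init} and \eqref{dn} give $\alpha_1<(p-1)u_1/p^2\leq u_1/4<d_1=T_1$. For $n\geq2$ we also have $(n-1)(p-1)<1$, so \eqref{recT} with $n-1$ in place of $n$ gives $pn\alpha_n\leq T_{n-1}$. Moreover $T_{n-1}\leq nT_n$ term by term. Indeed, $d_{n-1}<2d_n$ by \eqref{dn}, and for $1\leq j\leq n-2$ the coefficients of $\alpha_j$ in $T_{n-1}$ and $T_n$ have ratio $(n+1-j)/(n-1-j)\leq n$. Thus $\alpha_n\leq T_n/p\leq T_n$, which proves the claim.

For example, when $a=b=1/2$ the exact range is
\begin{equation*}
1.118\ldots=\frac{5\pi-\sqrt{25\pi^2-64\pi}}{8}\leq p\leq\ln16 .
\end{equation*}
\end{remark}

\end{document}
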